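\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\mgbar}{\overline{M}_g}
\newcommand{\sgbar}{\overline{S}{}_g^{+}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Arf}{\mathrm{Arf}}

\newcounter{stmt}[section]
\renewcommand{\thestmt}{\thesection.\arabic{stmt}}
\newenvironment{Stmt}[1]{\refstepcounter{stmt}\par\bigskip\noindent
{\bf (\thestmt)}\ {\sc #1:}\ \it}{\par\bigskip}
\newenvironment{Rmk}{\refstepcounter{stmt}\par\bigskip\noindent
{\bf (\thestmt)}\ {\sc Remark:}\ }{\quad$\square$\par\bigskip}
\newenvironment{Pf}{\par\noindent{\sc Proof:}\ }{\quad$\blacksquare$\par\bigskip}

\title{Theta-nulls obstruct Whitney moves for Lefschetz pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A Lefschetz pencil on a symplectic four-manifold determines a sphere
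in the moduli space of stable curves. Smith asked whether, in high degree, this
sphere can always be made to meet positively the locus where the theta-divisor
degenerates. We show that it cannot. If the fibre $C$ is characteristic and
$C^2\equiv\sigma$ modulo $16$, every transverse representative has at least
$(C^2-\sigma)/16$ negative intersections with the theta-null divisor, although
in high degree the total intersection number is positive. In particular no spin
symplectic four-manifold is $\Theta$-positive. For high degree pencils on
projective surfaces with $H_1(X;\zz_2)=0$, this is the only obstruction for the
theta-null divisor.
\end{abstract}

\section{Introduction}

One way to compare symplectic four-manifolds with complex surfaces is to ask how
far a Lefschetz pencil behaves like a holomorphic curve in the moduli space
$\mgbar$. A holomorphic curve meets positively every divisor which does not
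contain it. For the spheres arising from Donaldson's pencils \cite{Don}, Smith
\cite{SmithDiv} showed that intersection numbers with divisors often have the
expected sign. One would then like to cancel the negative intersection points
against positive ones.

The question is raised in Section 7.1 of \cite{SmithST}. Let $\mathcal{Q}$ be
the locus of curves at which the deformation type of the pair formed by
$\mathrm{Pic}_{g-1}$ and its theta-divisor is not locally constant. Smith calls
$X$ \emph{$\Theta$-positive} if all its pencils of high enough degree give
spheres meeting $\mathcal{Q}$ locally positively. Under this hypothesis he
sketches a geometric proof of the theorem of Morgan and Szab\'o \cite{MS} that a
simply connected symplectic four-manifold with $c_1=0$ is a homotopy $K3$
surface. He notes that the required Whitney moves are unavailable, and asks
whether positivity always holds.

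\medskip
\noindent We answer this question in the negative, using one component of
$\mathcal{Q}$. The \emph{theta-null divisor} $\NN\subset\mgbar$ is the closure
of the locus of curves carrying an even theta characteristic with a non-zero
section. Throughout, $X$ is closed and connected, and $g\geq4$.

\begin{Stmt}{Theorem}\label{main}
Let $X$ be a symplectic four-manifold with a Lefschetz pencil whose fibre $C$
satisfies
\begin{equation}
[C]\equiv w_2(X) \pmod 2, \qquad C^2\equiv\sigma(X)\pmod{16}. \tag{$*$}
\end{equation}
Put $b=\dim H^1(X;\zz_2)$. Then every transverse classifying sphere of the
pencil meets $\NN$ negatively in at least
$$2^{b}\,\frac{C^2-\sigma(X)}{16}$$
points.
\end{Stmt}

\noindent The total intersection number with $\NN$ does not see this
obstruction: in high degree it is positive, and exponentially large in $g$
(\ref{total}). Pencils satisfying $(*)$ are plentiful.

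\begin{Stmt}{Corollary}\label{cor}
Let $(X,\omega)$ be a symplectic four-manifold.
\begin{itemize}
\item If $X$ is spin, it is not $\Theta$-positive. For integral $\omega$,
positivity fails for every pencil of sufficiently large degree $k$ divisible by
$4$. This applies whenever $c_1(X)=0$, and so to the $K3$ surface itself.
\item For arbitrary $X$, there are integral symplectic forms, arbitrarily close
to $\omega$ after rescaling, for which positivity fails in every sufficiently
large degree $k\equiv1\pmod 8$.
\end{itemize}
\end{Stmt}

\noindent Thus no manifold satisfies the hypotheses of the proposition on
homotopy $K3$ surfaces in \cite{SmithST}. The theorem of Morgan and Szab\'o is of
course unaffected. For a large class of surfaces, condition $(*)$ is exactly the
right one.

\begin{Stmt}{Theorem}\label{sharp}
Let $X$ be a smooth projective surface with $H_1(X;\zz_2)=0$, and let $H$ be
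ample. For $k\gg0$, a general pencil in $|kH|$ has a transverse classifying
sphere meeting $\NN$ only positively if and only if $(*)$ fails.
\end{Stmt}

\noindent The idea is that $\NN$ becomes reducible on a finite cover of moduli
space to which the sphere lifts, and a Whitney move cannot cancel points lying on
different components. The ingredients are known. The class of the theta-null
divisor is due to Teixidor i Bigas \cite{Teix} on $\mgbar$ and to Farkas
\cite{Farkas} on the moduli space of spin curves. Spin structures on Lefschetz
fibrations were described by Stipsicz \cite{Stip}, and the parity formula we use
is a case of the Rokhlin--Freedman--Kirby congruence \cite{Kirby}. The monodromy
argument in (\ref{sharp}) is modelled on Beauville's treatment of plane curves
\cite{Beau}. What is new is their application to Smith's question.

These results fall short of a solution of the Whitney problem in $\mgbar$, and
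they are more modest than the duality theorem of \cite{SmithST}. They give no new
restriction on symplectic four-manifolds. The converse (\ref{sharp}) is proved
only for algebraic pencils, and only for the component $\NN$ of $\mathcal{Q}$.

\medskip
\noindent\textbf{Outline of the paper:}
\begin{enumerate}
\item Section 2 explains where the number $(C^2-\sigma)/16$ comes from when $X$
is algebraic.
\item Section 3 finds the spin structures on the fibre which are fixed by the
monodromy, and determines their parity.
\item Section 4 splits the intersection number with $\NN$ into contributions from
monodromy orbits, and proves (\ref{main}).
\item Section 5 proves (\ref{cor}) and (\ref{sharp}).
\end{enumerate}

\section{Digression on algebraic surfaces}

This section is only motivation. Let $X$ be a projective surface with canonical
bundle $K$. Suppose that $L$ is very ample, $L-K$ is ample, and $K+L=2M$ for a
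line bundle $M$. By adjunction, $M|_C$ is a theta characteristic on every smooth
curve $C\in|L|$.

Since $M-K$ is ample, Kodaira vanishing kills the higher cohomology of $M$. By
Serre duality it also kills $H^0$ and $H^1$ of $M-L=K-M$. The restriction
sequence for $C$ therefore gives
$$h^0(C,M|_C)\;=\;\chi(X,M)\;=\;\chi(\mathcal{O}_X)+\frac{L^2-K^2}{8}
\;=\;\frac{L^2-\sigma(X)}{8}.$$
If this number is even and positive, the holomorphic sphere of a pencil in $|L|$
lies \emph{inside} $\NN$. For plane curves of degree $d>1$ this happens when
$d\equiv\pm1\pmod 8$.

This alone does not contradict positivity, since the complex structures on the
fibres may be changed arbitrarily. Theorem (\ref{main}) says that, however we
change them, at least $h^0(C,M|_C)/2$ negative intersection points remain.

\section{Spin structures on a Lefschetz pencil}

\subsection{Classifying spheres}

Blowing up the $C^2>0$ base points of a pencil gives a Lefschetz fibration
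$f:X'\to\sss^2$, with fibre $F$ of genus $g$ and exceptional sections $E_j$. Fix
a distinguished system of vanishing cycles $c_1,\dots,c_\delta\subset F$. Then
$$\sigma(X')=\sigma(X)-C^2,\qquad
\delta=e(X)+C^2+4(g-1)=e(X)+3C^2+2K\cdot C .$$

Choose complex structures on the fibres which vary smoothly and which form a
holomorphic family near each singular fibre. We call the resulting map
$\phi:\sss^2\to\mgbar$ a \emph{classifying sphere}. The freedom in this choice is
the admissible isotopy of \cite{SmithST}. The sphere meets the boundary of moduli
space positively in $\delta$ points. By \cite{SmithHodge}, the Hodge class
$\lambda$ satisfies
\begin{equation}\label{hodge}
4\deg\phi^*\lambda\;=\;\sigma(X')+\delta .
\end{equation}

Suppose that the singular fibres are irreducible. We call $\phi$
\emph{transverse} if it avoids the curves with automorphisms and meets $\NN$
transversely, at smooth points of $\NN$ lying in $M_g$. Since $g\geq4$, a generic
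classifying sphere is transverse.

\subsection{Invariant spin structures}

Identify spin structures on $F$ with quadratic refinements
$q:H_1(F;\zz_2)\to\zz_2$ of the intersection form \cite{Johnson}. Given a complex
structure, these correspond to theta characteristics, and the parity of $h^0$ is
$\Arf(q)$. The Dehn twist about a curve $c$ satisfies
$$q(T_cx)=q(x)+(x\cdot c)\,(1+q(c)).$$
So if $c$ is non-separating, $T_c$ fixes $q$ exactly when $q(c)=1$.

\begin{Stmt}{Proposition}\label{spin}
There is a spin structure $q$ on $F$ with $q(c_i)=1$ for all $i$ if and only if
$[C]\equiv w_2(X)$. In that case the singular fibres are irreducible, there are
exactly $2^b$ such structures, and each satisfies
$$8\,\Arf(q)\equiv\sigma(X)-C^2\pmod{16}.$$
\end{Stmt}

\begin{Pf}
Let $W\subset X'$ be the complement of a tubular neighbourhood of a smooth fibre.
It is built from $F\times D^2$ by attaching two-handles along the $c_i$, with
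framing $-1$ relative to the fibre. The spin structure $q$ extends over the
$i$-th handle exactly when $q(c_i)=1$ \cite{Stip}. So the structures in question
are the spin structures of $W$.

The kernel of $H^2(X';\zz_2)\to H^2(W;\zz_2)$ is spanned by the dual of $[F]$.
Moreover $w_2(X')\neq0$, since $E_1^2=-1$. Hence $W$ is spin if and only if
$w_2(X')=[F]$. Writing $p:X'\to X$ for the blow-down, we have modulo two
$$w_2(X')=p^*w_2(X)+\sum E_j,\qquad [F]=p^*[C]+\sum E_j .$$
This proves the first assertion.

Assume now that $W$ is spin. A separating curve has $q=0$, so no $c_i$ separates.
The section $E_1$ bounds a meridian of the removed fibre in $W$, so
$H_1(W)=H_1(X')=H_1(X)$. Thus $W$ has $2^b$ spin structures.

Each of them restricts on $\partial W=F\times\sss^1$ to a product $q\times s$.
Here $s$ is the non-bounding structure on the circle, for otherwise $X'$ would be
spin. The Rokhlin invariant of $q\times s$ is $8\,\Arf(q)$ modulo $16$. Indeed,
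$(F,q)$ is spin cobordant to the empty set if $\Arf(q)=0$, and to the torus with
its Lie group framing otherwise. The product of such a cobordism with a circle
has signature zero, and the three-torus with its Lie group framing has Rokhlin
invariant $8$ \cite{Kirby}. Therefore $\sigma(W)\equiv8\,\Arf(q)\pmod{16}$.
Finally, $\sigma(W)=\sigma(X')$ by Novikov additivity.
\end{Pf}

\section{Counting theta-nulls}

\subsection{The divisor on the space of spin curves}

Let $\pi:\sgbar\to\mgbar$ be Cornalba's compactification of the moduli space of
even spin curves \cite{Corn}. It is finite of degree $2^{g-1}(2^g+1)$, and is
unramified over the smooth curves without automorphisms. Over the divisor of
irreducible nodal curves lie two divisors, $A_0$ and $B_0$.
\begin{itemize}
\item $A_0$ consists of the limits of spin structures with $q(c)=1$, where $c$ is
the vanishing cycle. The map $\pi$ is unramified at a general point of $A_0$.
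\item $B_0$ consists of the limits of spin structures with $q(c)=0$. The map
$\pi$ is simply ramified along $B_0$.
\end{itemize}
Let $Z\subset\sgbar$ be the closure of the locus where the theta characteristic
has a section, so that $\pi(Z)=\NN$. We need two published results.

\begin{Stmt}{Theorem (Teixidor i Bigas; Farkas)}\label{class}
A general curve in $\NN$ has exactly one even theta characteristic with a section
\cite{Teix}. In the rational Picard group of $\sgbar$, the reduced divisor $Z$
has class \cite[Theorem 0.2]{Farkas}
$$[Z]=\frac14\,\lambda-\frac1{16}\,\alpha_0-\frac12\sum_{i\geq1}\beta_i .$$
Here $\alpha_0=[A_0]$, and the classes $\beta_i$ with $i\geq1$ are supported over
reducible curves.
\end{Stmt}

\noindent It follows that above a smooth point of $\NN$ representing a smooth
curve without automorphisms there is exactly one point of $Z$. For two such
points would give two hypersurface germs inside the smooth germ of $\NN$. Both
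would coincide with that germ, contradicting the first assertion.

\subsection{One intersection number for each orbit}

Let $f$ have irreducible fibres, and let $\phi$ be a transverse classifying
sphere. By the last observation, each point of $\phi^{-1}(\NN)$ singles out an
even spin structure on the fibre above it. Transport this to $F$ along a path
avoiding the critical values. The result is well defined up to monodromy, so each
intersection point is labelled by a monodromy orbit $O$ of even spin structures.
Write $n(O)$ for the signed count of points with label $O$.

\begin{Stmt}{Proposition}\label{orbit}
The number $n(O)$ is independent of $\phi$, and is given by
$$16\,n(O)\;=\;|O|\,\sigma(X')+\#\{(q,i)\ :\ q\in O,\ q(c_i)=0\}.$$
\end{Stmt}

\begin{Pf}
The orbit $O$ defines a connected covering of the set of regular values of $f$.
Complete it to a closed surface $S_O$, branched over $\sss^2$. Above the $i$-th
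critical value, $S_O$ has one unramified point for each $q\in O$ with $q(c_i)=1$.
The other elements of $O$ are exchanged in pairs by $T_{c_i}$, and each pair
gives a simple branch point.

The sphere $\phi$ lifts to a map $\phi_O:S_O\to\sgbar$. The unramified points
above the critical values map to $A_0$, and the branch points map to $B_0$. Since
$\phi$ meets the boundary transversely and positively, $\phi_O$ meets $A_0$
transversely and positively. It does not meet the locus of reducible curves.
Hence
$$\deg\phi_O^*\lambda=|O|\deg\phi^*\lambda,\qquad
\deg\phi_O^*\alpha_0=|O|\,\delta-m,\qquad
\deg\phi_O^*\beta_i=0\quad(i\geq1),$$
where $m$ is the number of pairs $(q,i)$ in the statement.

The points of $\phi_O^{-1}(Z)$ correspond bijectively to the points of
$\phi^{-1}(\NN)$ labelled by $O$. Near each of them $\pi$ is a local
biholomorphism taking $Z$ to $\NN$, so the signs agree. By (\ref{class}) and
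equation (\ref{hodge}),
$$16\,n(O)\;=\;|O|\,\big(\sigma(X')+\delta\big)-\big(|O|\,\delta-m\big)
\;=\;|O|\,\sigma(X')+m .$$
\end{Pf}

\noindent{\sc Proof of Theorem (\ref{main}):}
By $(*)$ and (\ref{spin}), the fibres are irreducible and there are $2^b$ even
spin structures $q$ with $q(c_i)=1$ for all $i$. Each is an orbit by itself. For
such an orbit, (\ref{orbit}) reads
$$n(\{q\})=\frac{\sigma(X')}{16}=-\,\frac{C^2-\sigma(X)}{16}.$$
So at least $(C^2-\sigma(X))/16$ negative points carry the label $\{q\}$. Points
with different labels are distinct, and the theorem follows.
\quad$\blacksquare$

\begin{Rmk}\label{nontransverse}
Transversality is not essential to the failure of positivity. Suppose that $(*)$
holds, that $C^2>\sigma(X)$, and that $\phi^{-1}(\NN)$ is finite. Work in the
local deformation spaces of the curves. An invariant $q$ still lifts $\phi$ to
the spin moduli space, and near the lift $Z$ is a union of local branches of
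$\NN$. The local intersection numbers with these branches add up to
$\sigma(X')/16<0$. So some branch of $\NN$ is met negatively.
\end{Rmk}

\begin{Rmk}\label{total}
For each non-separating curve $c$ there are $2^{2g-2}$ even spin structures with
$q(c)=1$. Summing (\ref{orbit}) over all orbits, and writing
$\ell=\deg\phi^*\lambda$, gives
$$\phi\cdot\NN\;=\;2^{2g-6}(8\ell-\delta)+2^{g-3}\ell ,$$
in agreement with \cite{Teix}. Here
$$4\ell=\sigma(X)+e(X)+2C^2+2K\cdot C,\qquad
8\ell-\delta=2\sigma(X)+e(X)+C^2+2K\cdot C .$$
Both are positive for $[C]=k[\omega]$ and $k\gg0$. Under $(*)$, then, positive
points exceed negative ones by at least $2^{2g-6}$, and yet the negative ones
cannot all be cancelled.
\end{Rmk}

\section{Applications and refinements}

\subsection{The failure of $\Theta$-positivity}

We first check that $\NN$ is one of the divisors in Smith's locus $\mathcal{Q}$.
Let $A$ be a line bundle of degree $g-1$ on a curve $\Sigma$, with $h^0(A)=2$.
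Choose bases $s_i$ of $H^0(A)$ and $t_j$ of $H^0(K_\Sigma-A)$. Then $A$ is a
double point of the theta-divisor, with tangent cone $\det(s_it_j)=0$
\cite[Chapter VI]{ACGH}.

On a general curve the four products $s_it_j$ are linearly independent, by the
Gieseker--Petri theorem \cite{Gies}. So every double point has rank four. At a
general point of $\NN$ there is a theta characteristic $A$ with $h^0(A)=2$
\cite{Teix}. For this $A$ we may take $t_j=s_j$. The matrix is then symmetric,
and the quadric has rank three. Hence the type of the theta-divisor changes along
$\NN$.

\medskip
\noindent{\sc Proof of Corollary (\ref{cor}):}
If $a\in H^2(X;\zz)$ lifts the class of a symplectic form, then for all large $k$
there is a Lefschetz pencil with fibre dual to $ka$ \cite{Don}. For large $k$ we
have $g\geq4$ and $C^2>\sigma(X)$. By (\ref{main}) and (\ref{nontransverse}), it
is therefore enough to arrange $(*)$.

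Suppose that $X$ is spin, and if necessary perturb and rescale $\omega$ to be
integral. Then $\sigma(X)\equiv0\pmod{16}$ by Rokhlin's theorem. If $4$ divides
$k$, the class $ka$ is even and its square is divisible by $16$. This gives the
first part.

For the second, we begin by finding an integral lift $a_0$ of $w_2(X)$ with
$a_0^2\equiv\sigma(X)\pmod{16}$. The canonical class $K$ lifts $w_2(X)$, and
$K^2\equiv\sigma(X)\pmod 8$. For $y\in H^2(X;\zz)$ we have
$$(K+2y)^2=K^2+8h(y),\qquad h(y)=\tfrac12(K\cdot y+y^2)\in\zz .$$
Since $h(y+z)=h(y)+h(z)+y\cdot z$, and the intersection form is unimodular of
positive rank, $h$ takes both even and odd values. So we may take $a_0=K+2y$ for
a suitable $y$.

Now let $a=a_0+8v$, where $v$ is a very long integral class whose direction is
close to that of $[\omega]$. The direction of $a$ is also close to that of
$[\omega]$. Non-degeneracy is an open condition, so $a$ is represented by a
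symplectic form which, after rescaling, is as close to $\omega$ as we wish. The
class $a$ lifts $w_2(X)$, and $a^2\equiv a_0^2\pmod{16}$. If $k\equiv1\pmod 8$
then $k$ is odd and $k^2\equiv1\pmod{16}$, so $ka$ satisfies $(*)$.
\quad$\blacksquare$

\subsection{Sharpness for projective surfaces}

We use the following case of the classification of vanishing lattices.

\begin{Stmt}{Theorem (Janssen \cite{Jan})}\label{janssen}
Let $V$ be a finite-dimensional $\zz_2$-vector space with a non-degenerate
alternating form. Let $\Delta\subset V$ be a spanning set which is a single orbit
of the group generated by the transvections in its elements. Suppose that
$\Delta$ contains six vectors with intersection graph $E_6$. Then either
$\Delta=V\setminus\{0\}$, or $\Delta=\{v: q_0(v)=1\}$ for a quadratic refinement
$q_0$ of the form.
\end{Stmt}

\noindent{\sc Proof of Theorem (\ref{sharp}):}
If $(*)$ holds, Theorem (\ref{main}) rules out a positive sphere once $k$ is
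large. So assume that $(*)$ fails.

Let $V=H_1(F;\zz_2)$, and let $\Delta$ be the set of classes of all vanishing
cycles of the pencil. The quotient of $V$ by their span is $H_1(X;\zz_2)=0$, so
they span $V$. By the theorems of Lefschetz and Zariski, they form one orbit of
the monodromy group, and this group is the monodromy group of the whole linear
system. In particular no vanishing cycle is null-homologous, so the fibres are
irreducible. For $k\gg0$ the system contains a curve whose only singularity is
$x^3=y^4$, and it induces a versal deformation of that singularity. Hence
$\Delta$ contains an $E_6$ configuration, and (\ref{janssen}) applies.

We claim that the monodromy is transitive on even spin structures. If
$\Delta=V\setminus\{0\}$, the group is the full symplectic group of $V$, and the
claim is standard. Otherwise $q_0(c_i)=1$ for all $i$. By (\ref{spin}) the fibre
is then characteristic, and since $(*)$ fails, $q_0$ is odd. Every quadratic
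refinement has the form
$$q_v(x)=q_0(x)+v\cdot x,\qquad\text{with}\qquad \Arf(q_v)=\Arf(q_0)+q_0(v).$$
So the even ones are the $q_v$ with $v\in\Delta$. The monodromy fixes $q_0$ and
is transitive on $\Delta$, which proves the claim.

Let $\phi$ be the holomorphic classifying sphere, and suppose that its image lies
in $\NN$. The spin cover $S_O$ of (\ref{orbit}) is now an irreducible algebraic
curve, with $O$ the set of all even spin structures. Infinitely many of its
points map to $Z$, so all of them do. Thus every even theta constant of a smooth
fibre vanishes. This is impossible, since the theta constants have no common zero
on the Siegel upper half space \cite{Igusa}. Hence $\phi^{-1}(\NN)$ is finite.

It remains to make $\phi$ transverse without creating negative points. Near each
point of $\phi^{-1}(\NN)$, regard $\phi$ as a holomorphic map of a disc to the
local deformation space of the fibre. Translate it by a small generic constant
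vector. At a nodal fibre, use coordinates in which the boundary divisor is a
hyperplane, and take the vector parallel to that hyperplane. The disc is
transverse to the boundary, so these translates still sweep out an open set.

By Sard's theorem, a generic translate meets $\NN$ transversely, at smooth points
lying in $M_g$ and having no automorphisms. The intersections are positive,
because the translate is holomorphic. Cut the translation off in an annulus which
is mapped away from $\NN$ and from the boundary. A final small perturbation,
supported away from the intersection points, avoids the remaining curves with
automorphisms. The result is a transverse classifying sphere meeting $\NN$ only
positively.
\quad$\blacksquare$

\medskip
\noindent For example, a general pencil of plane curves of large degree $d$ can
be made positive for $\NN$ exactly when $d\not\equiv\pm1\pmod 8$.

For a general symplectic pencil, (\ref{orbit}) gives the necessary conditions
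$n(O)\geq0$, one for each orbit. We do not know whether they are sufficient. A
natural first step would be to decide whether the complement of the theta-null
locus in Teichm\"uller space has abelian fundamental group when $g$ is large.

\end{document}
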